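\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Lap}{\mathsf{Lap}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}

\title{What a Random Sample Can Estimate,\\ a Private Mechanism Can Continually Announce}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Players who act one after another do better when they are told something about earlier moves, but those moves may be confidential. Blum, Morgenstern, Sharma and Smith showed that differentially private counters resolve this conflict in resource-sharing games. They asked which other games, and which other kinds of announcements, admit such a result.

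We prove a general sufficient condition. Every statistic of the history that can be estimated from a random $1/\mathrm{polylog}$ fraction of the players can be announced in every round with $(\eps,\delta)$-differential privacy. The statistic may take values in any metric space and need not be linear, monotone or of low sensitivity; its error grows by a logarithmic factor. Likewise, one can answer adaptively chosen, arbitrary bounded functions of a random sample, at a cost logarithmic in their number. Play may react to the announcements, and each player's entire trajectory is protected. The sampling rate depends polylogarithmically on the numbers of players, rounds and possible trajectories. As a consequence, \emph{every} sequential game with submodular welfare has private announcements under which greedy play has a polylogarithmic competitive ratio. The proof shows that a mechanism which solves an information bottleneck problem in each round pays for privacy essentially once. The results are information-theoretic, and the mechanisms are not efficient.
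\end{abstract}

\section{Introduction}

A regulator, an exchange or a routing platform observes confidential decisions and would like to publish something that helps the next participant decide well. Blum, Morgenstern, Sharma and Smith~\cite{BMSS} modeled this as a sequential game with differentially private public announcements. In their main game, the value of a resource depends only on the number of earlier players who chose it. Private counters then guarantee a polylogarithmic fraction of the optimal welfare. They closed by asking for announcement techniques other than counters, and for the features of a game that allow private public information to be useful.

In most games the relevant state is not a short list of counts. One move can change the value of every other move, in a nonlinear way, and these values must be published again in every round. Composition theorems charge a polynomial in the number of values and rounds. We show that a polylogarithmic charge suffices under one hypothesis: \emph{the information could be estimated from a small random sample of the players}. Publishing such a sample is of course not private. It appears only in the hypothesis and in the analysis.

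\subsection{Game Model}\label{sec:game}

Our announcement mechanisms make no assumption about payoffs. Our main application is to the following games. There are $n$ players and $m$ actions. Player $t$ arrives $t$-th and picks an action $a_t$ from a nonempty set $A_t\subseteq[m]$ that only she knows. Write $S_t=\{(1,a_1),\dots,(t,a_t)\}$. The social welfare is $f(S_n)$, where $f$ is a public monotone submodular function on subsets of $[n]\times[m]$ with $f(\emptyset)=0$. Each player earns her marginal contribution $f((t,a_t)\mid S_{t-1})$, where $f(e\mid S)=f(S\cup\{e\})-f(S)$.

We call these \emph{submodular games}. They are sequential versions of Vetta's utility games~\cite{Vetta}. The resource-sharing games of~\cite{BMSS} are the case in which $f$ is a sum, over resources, of a concave function of the number of users.

\paragraph{Illustrative Example}
Let the actions be vectors and let $f$ be the rank, so that a player earns $1$ for a direction that is not yet spanned. Suppose player $t$ chooses between a vector $u_t$ in a common plane and a vector $v_t$ independent of all the others, with all vectors distinct. No action is ever used twice, so counting the uses of each action gives no warning. All players might choose $u_t$, for a welfare of at most $2$ instead of $n$. A small random sample of the earlier moves would soon show that the plane is exhausted.

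\subsection{Information Model}

A trusted mechanism observes the moves and posts one announcement per round for everyone to read. It sends no individual advice. The whole sequence of announcements must be differentially private with respect to any one player's behavior. Section~\ref{sec:privacy} gives the definition, in a form that also lets players move several times or leave.

\subsection{Players' Behavior}

Our privacy and accuracy guarantees hold however the players react to the announcements. For welfare guarantees we consider \emph{greedy} players: the mechanism announces a value for each action, and player $t$ takes an action in $A_t$ of largest announced value. Let $OPT$ be the maximum of $f(S_n)$ over all choices $a_t\in A_t$. The \emph{competitive ratio} is $OPT/f(S_n)$.

\subsection{Statement of Main Results}

Suppose there are $n$ players, $T$ rounds and $N$ possible trajectories for a player, and let $L=\ln(nTN/\delta)$. A \emph{$p$-sample} keeps each player independently with probability $p$. We construct $(\eps,\delta)$-private mechanisms with the following guarantees.

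\begin{enumerate}
\item In each round, an adversary names $k$ arbitrary $[0,1]$-valued functions of a $p$-sample of the current history. The mechanism announces all their expectations to within $\alpha$, provided $p\lesssim\eps\alpha^2/(L^2\log(kT/\delta))$ (Theorem~\ref{thm:tests}).
\item Suppose a statistic with values in any metric space can be estimated to within $\alpha$ from a $p$-sample, where $p\lesssim\eps/L^2$. Then it can be announced in every round with error $O(\alpha L)$ (Theorem~\ref{thm:metric}). There is no dependence on the size or dimension of the metric space.
\item In every submodular game, greedy players achieve competitive ratio $O(\log^3(nm/\delta)/\eps)$ (Theorem~\ref{thm:games}).
\end{enumerate}

Section~\ref{sec:ext} treats games with repeated moves. It also gives a private online learner over finite domains whose mistake bound against adaptive adversaries is linear in the Littlestone dimension.

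The proof has three steps. First, by the minimax theorem, we may assume that play is drawn from a known prior. Second, in each round the mechanism releases a message that best trades information about a sample against information about the full history. After this message, everything that a sample could estimate is concentrated under the public posterior. Third, we bound the privacy cost of all $T$ messages together. This is the central step (Lemma~\ref{lem:halt}). A player's influence on a message is controlled by how far the message moves one bounded supermartingale, the posterior probability of her entry in a sample given all other entries. So her total squared influence over all rounds is within a constant factor of the bound for a single round.

\subsection{Related Work}

Private counters under continual observation are due to~\cite{DNPR,CSS}, and their additive error was recently shown to be optimal~\cite{BDL,HL}. There are generic continual-release methods for a single monotone statistic of bounded sensitivity~\cite{GTZ}. In general, however, continual release can be polynomially harder than a single release~\cite{JRSS}.

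The idea of deriving privacy from accuracy on samples goes back to sample-and-aggregate~\cite{NRS}; see~\cite{SS,AAS} for recent developments. These methods treat a static dataset and need no bound on $N$, but their overhead for vector-valued statistics grows polynomially with the dimension. Reductions from total-variation stability~\cite{BGH,BPP} need the output distributions on independent samples to be close, which is much stronger than the outputs being close. They also have polynomial overhead.

A logarithmic dependence on the number of queries is known for \emph{linear} queries~\cite{BLR,HR,Fit}, including on growing databases~\cite{CKLT} and with relative error~\cite{PREM}. Arbitrary functions of a sample were studied for adaptive data analysis by Feldman and Steinke~\cite{FS} and Blanc~\cite{Blanc}. The closest result we know is in~\cite{FS}. It treats a block of $s$ records as one data point and runs private multiplicative weights, using about $s^{3/2}$ records. With $s=pn$, this corresponds to $p\approx n^{-1/3}$ on static data. Theorem~\ref{thm:tests} allows $p=1/\mathrm{polylog}$ on data that change in every round.

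We borrow several tools. Lemma~\ref{lem:split} combines the convex envelope of Witsenhausen and Wyner~\cite{WW}, the information bottleneck equations~\cite{TPB}, and the envelope characterization of strong data processing~\cite{AG,AGKN}. Mir~\cite{Mir} observed that rate-distortion optimizers are exponential mechanisms~\cite{MT}. Our stopping rule uses the ideas of propose-test-release~\cite{DL} and privacy filters~\cite{RRUV}, implemented with the sparse vector technique~\cite{DR}.

\section{Privacy-preserving public announcements}\label{sec:privacy}

There are $n\ge2$ players and $T$ rounds. A \emph{record} is a sequence of $T$ symbols describing what one player does in each round. Records come from a public set $X$ of size $N\ge2$. For $a\in X$, let $a^t$ be its first $t$ symbols, and let $X_t=\{a^t:a\in X\}$. A \emph{history} at round $t$ is an element of $X_t^n$. Superscripts denote truncation of histories as well.

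In round $t$, an \emph{environment} looks at the past announcements $y_1,\dots,y_{t-1}$, extends the history to $x^t\in X_t^n$, and issues a public request $r_t$. The mechanism sees $x^t$ and $r_t$ and announces $y_t$. We take environments to be deterministic; randomized ones are handled by fixing their coins.

\begin{definition}
Two environments are \emph{neighbors} if, on every sequence of announcements, they issue the same requests and produce histories that differ in at most one player's record. A mechanism is \emph{$(\eps,\delta)$-private} if, for all neighbors $\cE,\cE'$ and all sets $B$,
\[
\Pr_{\cE}[(y_1,\dots,y_T)\in B]\le e^\eps\Pr_{\cE'}[(y_1,\dots,y_T)\in B]+\delta .
\]
\end{definition}

Changing one player's strategy gives a neighboring environment, so this covers the definition in~\cite{BMSS}. Throughout, $0<\eps\le1$, $0<\delta\le1/2$ and $L=\ln(nTN/\delta)>2$. We write $C$ for a sufficiently large absolute constant.

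\begin{definition}
The \emph{$p$-sample} $\Sub_p(x)$ of a history $x$ keeps each record independently with probability $p$ and replaces it by $\bot$ otherwise. A \emph{test} at round $t$ is any function $g:(X_t\cup\{\bot\})^n\to[0,1]$. Its \emph{value} on $x$ is $\E\,g(\Sub_p(x))$.
\end{definition}

For example, if $j$ players use a resource, the test ``no sampled player uses it'' has value $(1-p)^j$. A test can therefore depend heavily on a group of only $1/p$ players, however large $n$ is.

\begin{theorem}\label{thm:tests}
Let $\delta\le\alpha\le1/2$, let $k\ge1$, and let
\[
0<p\le\frac{\eps\alpha^2}{CL^2\ln(kT/\delta)} .
\]
There is an $(\eps,\delta)$-private mechanism that accepts any $k$ tests in each round and has the following guarantee. Against every environment, with probability at least $1-\delta$, it answers every test to within $\alpha$ of its value on the current history.
\end{theorem}

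\begin{theorem}\label{thm:metric}
Let $q$ map histories to a metric space, and let $0<p\le\eps/(CL^2)$. Suppose a possibly randomized estimator $g$ satisfies
\[
\Pr\big[\dist\big(g(\Sub_p(x)),q(x)\big)>\alpha\big]\le\kappa
\]
for all $x$ in some set $\cP$ of histories. Put $\ell=\lceil\ln(8nT^2\ln N/\delta^2)\rceil\le4L$. There is an $(\eps,\delta)$-private mechanism that announces a synthetic history $y_t\in X_t^n$ in each round and has the following guarantee. Against every environment whose histories always lie in $\cP$, with probability at least $1-\delta-2\ell T\kappa$,
\[
\dist\big(q(y_t),q(x^t)\big)\le2\ell\alpha\qquad\text{for all }t .
\]
\end{theorem}

Privacy in Theorem~\ref{thm:metric} holds for all environments; $\cP$ matters only for accuracy.

An estimator that succeeds with probability $2/3$ on a $p_0$-sample can be amplified in the usual way. Run it on $j$ independent $p_0$-samples, and return an estimate within $2\alpha$ of more than half of the estimates. The error is at most $3\alpha$ except with probability $e^{-j/18}$. The $j$ samples can be generated from their union, which is a $p$-sample with $p\le jp_0$. Taking $j=O(L)$ shows that a rate $p_0$ of order $\eps/L^3$ suffices.

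Both theorems are proved in Section~\ref{sec:mech}.

\section{Submodular Games}

\subsection{Perfect information}

Let $o_1,\dots,o_n$ be optimal actions. Monotonicity and submodularity give, for any play,
\begin{equation}\label{eq:opt}
OPT\le f(S_n)+\sum_t f((t,o_t)\mid S_n)\le f(S_n)+\sum_t f((t,o_t)\mid S_{t-1}).
\end{equation}
If greedy players see exact marginal values, the last sum is at most $f(S_n)$. This is the classical ratio of $2$~\cite{FNW}. With no information, the example in Section~\ref{sec:game} has ratio at least $n/2$.

\subsection{Privacy-preserving announcements and Greedy Strategy}

\begin{theorem}\label{thm:games}
Let $\delta\le1/4$. For every monotone submodular welfare function there is an $(\eps,\delta)$-private mechanism, observing only the chosen actions, with the following guarantee. For all action sets $A_1,\dots,A_n$, with probability at least $1-\delta$, greedy play has competitive ratio $O(\log^3(nm/\delta)/\eps)$.
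\end{theorem}

As in~\cite{BMSS}, we compare announced values with true ones. We announce roughly what each action would be worth if only a sample of the earlier players had moved.

\begin{proof}
Take $T=n$. The record of player $i$ shows her action in round $i+1$ and is otherwise blank, so $N\le nm$. In round $t$, the \emph{levels} of action $a$ are the numbers $2^{-j}f(\{(t,a)\})$ for $0\le j\le\lceil\log_2 4n\rceil$. For each action $a$ and each of its levels $v$, submit the test that equals $1$ if the marginal value of $(t,a)$ given the sampled moves is at least $v$, and $0$ otherwise. Apply Theorem~\ref{thm:tests} with $\alpha=1/4$ and $p=\Theta(\eps/\log^3(nm/\delta))$. Announce as $y_t(a)$ the largest level whose answer is at least $3/4$, or $0$ if there is none.

Fix a run in which all answers are accurate. Let $R$ be a fresh $p$-sample of $S_n$. By submodularity, the test of any level $v\le f((t,a)\mid S_{t-1})$ has value $1$. Hence
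\[
f((t,a)\mid S_{t-1})\le2y_t(a)+\frac{f(\{(t,a)\})}{4n}.
\]
In the other direction, the test of an announced level has value at least $1/2$. Markov's inequality gives $y_t(a)\le2\,\E f((t,a)\mid R\cap S_{t-1})$. The move $(t,a_t)$ lies in $R$ with probability $p$, independently of $R\cap S_{t-1}$. Therefore
\[
\sum_t y_t(a_t)\le2\sum_t\E f((t,a_t)\mid R\cap S_{t-1})=\frac2p\,\E f(R)\le\frac2p f(S_n).
\]
Greedy play ensures $y_t(o_t)\le y_t(a_t)$, and $f(\{(t,o_t)\})\le OPT$. Substituting into~\eqref{eq:opt} gives $OPT\le(1+4/p)f(S_n)+OPT/4$. So the ratio is at most $7/p$.
\end{proof}

\section{Private Announcements for Arbitrary Statistics}\label{sec:mech}

We prove one transfer theorem and deduce Theorems~\ref{thm:tests} and~\ref{thm:metric} from it. The three lemmas in this section are proved in Appendix~\ref{app}.

\subsection{Contracting beliefs}

We work with a slightly noisy sample. Set
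\[
\Lambda=4L,\qquad\eta=Ne^{-\Lambda},\qquad\text{so that}\quad nT\eta=\delta e^{-3L}.
\]
For $x\in X_t^n$, define a distribution $K_x$ as follows. Draw $\Sub_p(x)$. Then, independently with probability $\eta$, overwrite each entry by $a^t$ for a uniformly random $a\in X$.

The distribution $K_x$ has full support and is within total variation distance $n\eta$ of $\Sub_p(x)$. It commutes with truncation: if $Z\sim K_x$, then $Z^j\sim K_{x^j}$. For a distribution $\pi$ on $X_t^n$, write $\pi K=\sum_x\pi(x)K_x$.

\begin{definition}
A distribution $\pi$ on $X_t^n$ is \emph{$\beta$-contracting} if $\KL(\sigma K\,\|\,\pi K)\le\beta\,\KL(\sigma\,\|\,\pi)$ for every distribution $\sigma$ on $X_t^n$.
\end{definition}

The transfer theorem says that a task can be solved privately in every round if an observer with a contracting belief could solve it without seeing the data.

\begin{theorem}\label{thm:transfer}
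Let $0<\beta<1$ and $0<p\le\beta\eps/(32\Lambda^2)$. Fix finite sets of requests and announcements for each round, a set $\cP$ of histories, and a rule saying when an announcement is \emph{wrong} for a history and a request. Suppose that for every round $t$, every request, and every $\beta$-contracting $\pi$ supported on $\cP\cap X_t^n$, some announcement is wrong with probability at most $\gamma$ over $x\sim\pi$.

Then there is an $(\eps,\delta)$-private mechanism that, against every environment whose histories always lie in $\cP$, makes a wrong announcement in some round with probability at most $T\gamma+\delta/2$.
\end{theorem}

The basic step is that one exponential mechanism turns any belief into a contracting one.

\begin{lemma}\label{lem:split}
Every distribution $\mu$ on $X_t^n$ is a finite mixture $\sum_w\lambda_w\pi_w$ of $\beta$-contracting distributions, with all $\lambda_w>0$, that has the following property. For all $x\in X_t^n$, define
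\begin{equation}\label{eq:gibbs}
s(w,x)=\frac1\beta\,\E_{z\sim K_x}\ln\frac{(\pi_wK)(z)}{(\mu K)(z)},
\qquad
P(w\mid x)=\frac{\lambda_we^{s(w,x)}}{\sum_{w'}\lambda_{w'}e^{s(w',x)}} .
\end{equation}
If $x\sim\mu$ and $w\sim P(\cdot\mid x)$, then the conditional law of $x$ given $w$ is $\pi_w$.
\end{lemma}

\subsection{The mechanism for a known prior}

Fix a distribution $\rho$ on environments, and put
\[
b=\frac{2p\Lambda}{\beta}\le\frac{\eps}{16\Lambda}.
\]
The mechanism generates an internal message $w_t$ in each round. Write $I_t^-=(r_1,w_1,\dots,w_{t-1},r_t)$ and $I_t=(I_t^-,w_t)$. The \emph{ideal experiment} draws an environment from $\rho$ and runs only steps 1--3 below against it. Step 1 refers to earlier rounds of this experiment, so the definition is by induction on $t$.

\paragraph{Mechanism $\mathcal M_\rho$.} Draw $\zeta_0\sim\Lap(4/\eps)$. In round $t$, do the following.
\begin{enumerate}
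\item Let $\mu_t$ be the conditional law of $x^t$ given $I_t^-$ in the ideal experiment. If $I_t^-$ has probability zero there, let $\mu_t$ be uniform.
\item Apply Lemma~\ref{lem:split} to $\mu_t$, obtaining a kernel $P_t$. Draw $w_t\sim P_t(\cdot\mid x^t)$. Put $\pi_t=\pi_{w_t}$ and $s_t(\cdot)=s(w_t,\cdot)$.
\item Announce a $y_t$ that has the least probability under $\pi_t$ of being wrong for $r_t$.
\item Call $x\in X_t^n$ \emph{unsafe} if some $x'\in X_t^n$ differing from it in one record satisfies
\[
\sum_{j\le t}\Delta_j(x,x')^2>12b^2,\qquad\text{where }\Delta_j(x,x')=s_j(x^j)-s_j(x'^{\,j}).
\]
Let $D_t(x)$ be the minimum of $1/p$ and the Hamming distance from $x$ to the unsafe histories. Draw $\zeta_t\sim\Lap(8/\eps)$. If $D_t(x^t)+\zeta_t\le\frac1{2p}+\zeta_0$, then \emph{halt}, and make a fixed default announcement in all later rounds.
\end{enumerate}

All arbitrary choices are fixed in advance. Thus $\mu_t$ and $P_t$ are determined by $I_t^-$, while $\pi_t$, $y_t$ and the functions $s_t,D_t$ are determined by $I_t$.

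\begin{lemma}\label{lem:halt}
Against an environment drawn from $\rho$, the mechanism $\mathcal M_\rho$ halts with probability at most $\delta/2$.
\end{lemma}

\begin{lemma}\label{lem:priv}
For every $\rho$, the mechanism $\mathcal M_\rho$ is $(\eps,\delta)$-private.
\end{lemma}

Lemma~\ref{lem:priv} is a worst-case statement. It does not assume that the environment is drawn from $\rho$.

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Let $\rho$ be supported on environments whose histories lie in $\cP$. In the ideal experiment, $\pi_t$ is the conditional law of $x^t$ given $I_t$. It is $\beta$-contracting and supported on $\cP$, so $y_t$ is wrong with probability at most $\gamma$. The run of $\mathcal M_\rho$ agrees with the ideal experiment unless it halts. By Lemmas~\ref{lem:halt} and~\ref{lem:priv}, $\mathcal M_\rho$ is private and fails against $\rho$ with probability at most $T\gamma+\delta/2$.

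It remains to exchange the quantifiers. Describe a mechanism by the probability $M(y\mid x,r)$ that it announces $y=(y_1,\dots,y_T)$ on the fixed history $x\in X^n$ and the fixed requests $r=(r_1,\dots,r_T)$. A stochastic array of this form describes a mechanism exactly when, for each $t$, the marginal of $(y_1,\dots,y_t)$ depends only on $x^t,r_1,\dots,r_t$. These constraints are linear.

Against an environment $\cE$, the sequence $y$ has probability $M(y\mid\cE(y))$, where $\cE(y)$ is the pair $(x,r)$ produced in response to $y$. So the privacy constraints and the failure probabilities are linear in $M$ as well. The private mechanisms form a compact convex set, and there are finitely many environments. The minimax theorem now gives one private mechanism that meets the bound against every environment whose histories lie in $\cP$.
\end{proof}

\subsection{Accuracy under a contracting belief}

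For tests, we use Marton's conditioning argument~\cite{Marton}.

\begin{proof}[Proof of Theorem~\ref{thm:tests}]
The mechanism first rounds the outputs of each test down to multiples of $\alpha/4$. It announces multiples of $\alpha/4$ in $[0,1]$. The sets of requests and announcements are then finite. Call an announcement wrong for $x$ if its answer to some rounded test $g$ differs from $\E_{K_x}g$ by more than $\alpha/2$. Set $\beta=\alpha^2/(8\ln(4kT/\delta))$. For $C$ large enough, $p$ meets the condition of Theorem~\ref{thm:transfer}.

Let $\pi$ be $\beta$-contracting, and let $A=\{x:\E_{K_x}g>\E_{\pi K}g+\alpha/4\}$. If $\pi(A)>0$, let $\sigma$ be $\pi$ conditioned on $A$. The test $g$ distinguishes $\sigma K$ from $\pi K$ with advantage $\alpha/4$, so Pinsker's inequality gives
\[
\frac{\alpha^2}8\le\KL(\sigma K\,\|\,\pi K)\le\beta\,\KL(\sigma\,\|\,\pi)=\beta\ln\frac1{\pi(A)} .
\]
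Thus $\pi(A)\le\delta/(4kT)$. The lower tail is symmetric. Announcing $\E_{\pi K}g$, rounded, for each of the $k$ tests is therefore wrong with probability at most $\gamma=\delta/(2T)$.

Apply Theorem~\ref{thm:transfer} with $\cP$ the set of all histories. With probability at least $1-\delta$, every answer is within $\alpha/2+\alpha/4+n\eta\le\alpha$ of the value of the original test.
\end{proof}

For a metric space, we use a random walk that takes short steps and mixes quickly.

\begin{proof}[Proof of Theorem~\ref{thm:metric}]
Take $\beta=1/e$ and a single trivial request. Call $y$ wrong for $x$ if $\dist(q(y),q(x))>2\ell\alpha$. Let $\pi$ be $\beta$-contracting and supported on $\cP\cap X_t^n$.

Draw $\chi_0\sim\pi$. For $j=1,\dots,\ell$, draw $z_j\sim K_{\chi_{j-1}}$, and then draw $\chi_j$ from the posterior of $\pi$ given $z_j$. This walk is stationary. By contraction and the data processing inequality, each step multiplies the divergence from $\pi$ by at most $1/e$. Given $\chi_0$, the initial divergence is $\ln(1/\pi(\chi_0))$, and its mean is at most $n\ln N$. Hence
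\[
\KL\big(\mathrm{law}(\chi_0,\chi_\ell)\,\|\,\pi\otimes\pi\big)\le e^{-\ell}n\ln N\le\frac{\delta^2}{8T^2}.
\]
By Pinsker's inequality, the two laws are within total variation distance $\delta/(4T)$.

Evaluate $g$ once on each $z_j$. Both $(\chi_{j-1},z_j)$ and $(\chi_j,z_j)$ have the law of a history drawn from $\pi$ together with its noisy sample. So, except with probability $2\ell(\kappa+n\eta)$, each $g(z_j)$ is within $\alpha$ of both $q(\chi_{j-1})$ and $q(\chi_j)$. In that case $\dist(q(\chi_0),q(\chi_\ell))\le2\ell\alpha$.

It follows that for independent $x,y\sim\pi$, the announcement $y$ is wrong for $x$ with probability at most
\[
\gamma=2\ell(\kappa+n\eta)+\frac{\delta}{4T}.
\]
Some fixed $y$ does at least as well. Finally, $2\ell Tn\eta\le8L\delta e^{-3L}\le\delta/4$. Theorem~\ref{thm:transfer} gives failure probability at most $\delta+2\ell T\kappa$.
\end{proof}

\section{Extensions}\label{sec:ext}

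\paragraph{Repeated moves and random encounters.}
Suppose each player may enter, switch among $m$ actions, or leave, at most $h$ times in total. Then $N\le(T(m+1)+1)^h$, so $L=O(h\log(nmT/\delta))$. Suppose also that a player's payoff is an arbitrary public $[0,1]$-valued function of her type $\theta\in\Theta$, her action, and the records of a random $p$-sample of players whom she encounters. Expected payoffs are then values of tests. Apply Theorem~\ref{thm:tests} with $k=m|\Theta|$. Whenever $p$ satisfies its hypothesis, with probability $1-\delta$ every greedy move is within $2\alpha$ of a best response to the true history. No submodularity or potential function is needed.

\paragraph{Online learning.}
In each of $T\ge2$ rounds, a learner publishes a classifier on a domain of size $m$. An adversary sees it and supplies one labeled example, which is a player's private record. The classifier need not belong to the class being learned.

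\begin{corollary}
Let $\delta\le1/4$. Every class of Littlestone dimension $d$ on a domain of size $m$ has an $(\eps,\delta)$-private online learner with the following guarantee. Against every adaptive adversary whose examples are consistent with a member of the class, it makes $O(d\log^3(mT/\delta)/\eps)$ mistakes with probability at least $1-\delta$.
\end{corollary}

\begin{proof}
Let $B$ be Littlestone's algorithm~\cite{Lit}, which makes at most $d$ mistakes on every consistent sequence. For each domain point, submit the test that runs $B$ on the sampled past examples and returns its prediction at that point. Use Theorem~\ref{thm:tests} with $\alpha=1/4$ and $p=\Theta(\eps/\log^3(mT/\delta))$. Predict $1$ wherever the answer is at least $1/2$.

Fix an accurate run. Let $u_t$ be the probability that $B$, run on a $p$-sample of the first $t-1$ examples, errs on example $t$. A mistake in round $t$ implies $u_t\ge1/4$. On a $p$-sample of the whole sequence, $B$ makes $p\sum_tu_t$ mistakes in expectation, and this is at most $d$. So the learner makes at most $4d/p$ mistakes.
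\end{proof}

For comparison, the bounds of~\cite{GL,Lyu} for oblivious adversaries do not depend on $m$, but they are doubly exponential in $d$ and of order $d^{9.5}$, respectively.

\section{Discussion and Open Problems}

We have shown that private public announcements can supply any statistic that a small random sample of the players would estimate. This gives a broad sufficient condition for the games sought in~\cite{BMSS}. It is not a characterization: a single counter, for example, can be announced far more accurately than a sample would estimate it.

Some dependence on $N$ is unavoidable. Once $pn$ is a large constant, tests approximate normalized counting queries, and answering these can require $\tilde\Omega(\sqrt{\log N})$ players~\cite{BUV}. We do not claim that our logarithmic exponents are optimal. In the special case of resource sharing, Theorem~\ref{thm:games} is weaker by logarithmic factors than the bound in~\cite{BMSS}.

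Our mechanisms are solutions of very large linear programs. If one-way functions exist, no mechanism for Theorem~\ref{thm:tests} runs in time polynomial in $n$, $\log N$ and the size of the tests, even for counting queries~\cite{Ullman}. Efficient mechanisms for submodular games remain possible. It is also open whether our theorems hold with pure differential privacy, and whether the factor $\ell$ in Theorem~\ref{thm:metric} can be made constant.

\appendix
\section{Analysis of the Mechanism}\label{app}

\subsection{Splitting a belief}

\begin{proof}[Proof of Lemma~\ref{lem:split}]
Let $\Omega$ be the support of $\mu$, and let $H$ denote entropy. On the simplex of distributions on $\Omega$, define the continuous function
\[
F(\pi)=H(\pi K)-\beta H(\pi).
\]
Let $\check F$ be its lower convex envelope. The convex hull of the graph of $F$ is compact. So there is a finite mixture $\mu=\sum_w\lambda_w\pi_w$ with positive weights and $\sum_w\lambda_wF(\pi_w)=\check F(\mu)$.

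Since $\mu$ lies in the relative interior of the simplex, $\check F$ has a supporting linear function $\langle h,\cdot\rangle$ at $\mu$. Put $G(\pi)=F(\pi)-\langle h,\pi\rangle$. Then $G\ge0$ and $\sum_w\lambda_wG(\pi_w)=0$. Each $\pi_w$ therefore minimizes $G$, with value $0$.

Each $\pi_w$ has full support on $\Omega$. Indeed, $H(\pi K)$ has bounded gradient because every $K_x$ has full support. On the other hand, $-\beta H(\pi)$ has directional derivative $-\infty$ when mass is moved to a point of mass zero.

The first-order condition at $\pi_w$ now says that $\beta\ln\pi_w(x)-\E_{K_x}\ln(\pi_wK)-h(x)$ is constant on $\Omega$. Its mean under $\pi_w$ is $G(\pi_w)=0$. Thus
\begin{equation}\label{eq:foc}
\beta\ln\pi_w(x)=h(x)+\E_{z\sim K_x}\ln(\pi_wK)(z)\qquad(x\in\Omega).
\end{equation}
Use~\eqref{eq:foc} to eliminate $h$ from $G$. For every $\sigma$ on $\Omega$, we obtain
\[
0\le G(\sigma)=\beta\,\KL(\sigma\,\|\,\pi_w)-\KL(\sigma K\,\|\,\pi_wK).
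\]
For all other $\sigma$ we have $\KL(\sigma\,\|\,\pi_w)=\infty$. So $\pi_w$ is $\beta$-contracting.

Finally, $h$ does not depend on $w$. For fixed $x\in\Omega$, equation~\eqref{eq:foc} shows that $\lambda_w\pi_w(x)$ is proportional to $\lambda_we^{s(w,x)}$ as a function of $w$. Hence $P(w\mid x)=\lambda_w\pi_w(x)/\mu(x)$, and Bayes' rule finishes the proof.
\end{proof}

\subsection{The influence of one player}

Fix any transcript $I_T$. For a distribution $\nu$ on noisy samples, let $\nu_i(a\mid z)$ be the probability that entry $i$ equals $a$, given that all other entries agree with $z$. For $i\in[n]$, $a\in X$ and $z\in(X\cup\{\bot\})^n$, define
\[
J_t^{i,a}(z)=\ln\frac{(\pi_tK)_i(a^t\mid z^t)}{(\mu_tK)_i(a^t\mid z^t)} .
\]
Under every $K_x$, the entries are independent and entry $i$ equals $a^t$ with probability at least $\eta/N=e^{-\Lambda}$. Both conditional probabilities above therefore lie in $[e^{-\Lambda},1]$, and $|J_t^{i,a}|\le\Lambda$.

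Let $x,x'\in X^n$ differ only in record $i$. The laws of entry $i$ under $K_x$ and $K_{x'}$ differ by moving mass $(1-\eta)p$ from $x_i$ to $x_i'$. The other entries have the same law. Factor each probability in~\eqref{eq:gibbs} into the marginal of the other entries and the conditional of entry $i$. The marginals cancel in the difference, leaving
\begin{equation}\label{eq:infl}
\Delta_t(x,x')=\frac{(1-\eta)p}{\beta}\,\E_{z\sim K_x}\Big[J_t^{i,x_i}(z)-J_t^{i,x_i'}(z)\Big].
\end{equation}
In particular, $|\Delta_t(x,x')|\le b$. The same bound holds for truncated histories, since they can be extended to complete ones that still differ only in record $i$.

We also record a fact about the noise in step 4. Call the noise \emph{small} if $|\zeta_j|<1/(4p)$ for all $0\le j\le T$. This fails with probability at most
\begin{equation}\label{eq:noise}
(T+1)e^{-\eps/(32p)}\le(T+1)e^{-\Lambda^2}\le e^{-\Lambda}.
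\end{equation}
When the noise is small, step 4 halts if $D_t(x^t)=0$ and does not halt if $D_t(x^t)=1/p$.

\subsection{The mechanism rarely halts}

\begin{proof}[Proof of Lemma~\ref{lem:halt}]
Run the ideal experiment to the end, obtaining $x\in X^n$ and $I_T$. Then draw $Z\sim K_x$ with fresh randomness. The conditional law of $Z^t$ is $\mu_tK$ given $I_t^-$, and it is $\pi_tK$ given $I_t$.

\emph{A bounded supermartingale.} Fix $i$ and $a$, and write $Z_{-i}$ for the entries other than $i$. Let $\mathcal F_t^-$ be generated by $(I_t^-,Z_{-i}^t)$, and $\mathcal F_t$ by $(I_t,Z_{-i}^t)$. Then $\mathcal F_t^-\subseteq\mathcal F_t\subseteq\mathcal F_{t+1}^-$. Put
\[
\psi_t^-=\Pr[Z_i^t=a^t\mid\mathcal F_t^-],\qquad\psi_t=\Pr[Z_i^t=a^t\mid\mathcal F_t].
\]
Writing $J_t=J_t^{i,a}(Z)$, we have $\psi_t/\psi_t^-=e^{J_t}$. The events $\{Z_i^t=a^t\}$ decrease with $t$, so
\[
\E[\psi_t\mid\mathcal F_t^-]=\psi_t^-,\qquad\E[\psi_{t+1}^-\mid\mathcal F_t]\le\psi_t .
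\]

Comparing derivatives shows that $\ln\cosh v\ge\sqrt{1+v^2}-1$, and the right side is at least $v^2/(2+|v|)$. For $|u|\le\Lambda$ this gives $\ln\cosh(u/2)\ge u^2/(8+2|u|)\ge u^2/(4\Lambda)$. Equivalently,
\[
e^{u/2+u^2/(4\Lambda)}\le\frac{1+e^u}2 .
\]
Taking $u=J_t$ yields $\E[\sqrt{\psi_t}\,e^{J_t^2/(4\Lambda)}\mid\mathcal F_t^-]\le\sqrt{\psi_t^-}$. By Jensen's inequality, $\E[\sqrt{\psi_{t+1}^-}\mid\mathcal F_t]\le\sqrt{\psi_t}$. So the process $\sqrt{\psi_t}\,\exp(\sum_{j\le t}J_j^2/(4\Lambda))$ is a supermartingale with mean at most $1$. Since $\psi_T\ge e^{-\Lambda}$,
\[
\E\exp\Big(\frac1{4\Lambda}\sum_{t\le T}J_t^2\Big)\le e^{\Lambda/2}.
\]

\emph{All players at once.} Let $Q(z)=\max_{i,a}\sum_{t\le T}J_t^{i,a}(z)^2$, a function determined by $I_T$. Summing over $i$ and $a$ gives $\E\,e^{Q(Z)/(4\Lambda)}\le nNe^{\Lambda/2}\le e^\Lambda$. By Markov's inequality, with probability at least $1-e^{-\Lambda}$ over $(x,I_T)$,
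\begin{equation}\label{eq:good}
\E_{z\sim K_x}e^{Q(z)/(4\Lambda)}\le e^{2\Lambda}.
\end{equation}

\emph{All nearby histories at once.} Assume~\eqref{eq:good}, and let $\tilde x\in X^n$ differ from $x$ in at most $1/p$ records. Each differing record contributes
\[
(1-\eta)p\,\ln\frac{(1-\eta)p+e^{-\Lambda}}{e^{-\Lambda}}\le p\Lambda
\]
to $\KL(K_{\tilde x}\,\|\,K_x)$, so this divergence is at most $\Lambda$. Apply the Donsker--Varadhan inequality $\E_\sigma\varphi\le\KL(\sigma\,\|\,\nu)+\ln\E_\nu e^\varphi$ with $\varphi=Q/(4\Lambda)$. It gives
\[
\E_{K_{\tilde x}}Q\le4\Lambda(\Lambda+2\Lambda)=12\Lambda^2 .
\]
By~\eqref{eq:infl} and Jensen's inequality, every $x'$ differing from $\tilde x$ in one record satisfies
\[
\sum_{t\le T}\Delta_t(\tilde x,x')^2\le\frac{4p^2}{\beta^2}\,\E_{K_{\tilde x}}Q\le12b^2 .
\]

A history at round $t$ within distance $1/p$ of $x^t$ extends to such a $\tilde x$. Any history differing from it in one record extends to such an $x'$. So no history within distance $1/p$ of $x^t$ is unsafe, and $D_t(x^t)=1/p$ for all $t$. If the noise is also small, step 4 never halts, and the run of $\mathcal M_\rho$ coincides with the ideal experiment. By~\eqref{eq:noise}, the probability of halting is at most $2e^{-\Lambda}\le\delta/2$.
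\end{proof}

\subsection{Privacy}

\begin{proof}[Proof of Lemma~\ref{lem:priv}]
Fix neighbors $\cE,\cE'$. Let $\tau\in\{1,\dots,T,\infty\}$ be the halting round, and let $\bar\tau=\min(\tau,T)$. The announcements are the same function of the outcome $\omega=(\tau,w_1,\dots,w_{\bar\tau})$ under both environments. So it suffices to compare the two laws of $\omega$.

Along a fixed sequence of messages, the environments issue the same requests. They therefore give rise to the same $P_t$, $s_t$ and $D_t$. They produce histories $x^t$ and $x'^{\,t}$ that differ in at most one record. Put
\[
\xi_t=\ln\frac{P_t(w_t\mid x^t)}{P_t(w_t\mid x'^{\,t})},\qquad\Delta_t=s_t(x^t)-s_t(x'^{\,t}).
\]

Under $\cE$, the probability of $\omega$ is $\prod_{t\le\bar\tau}P_t(w_t\mid x^t)$ times the probability that the noisy comparisons, applied to the fixed numbers $D_t(x^t)$, first trigger at $\tau$. We have $|D_t(x^t)-D_t(x'^{\,t})|\le1$. The sparse vector analysis~\cite[Theorem~3.23]{DR}, which shifts $\zeta_0$ by $1$ and $\zeta_\tau$ by $2$, shows that the second factor changes by a factor of at most $e^{\eps/2}$ between the environments. Hence
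\[
\Pr_{\cE}[\omega]\le\exp\Big(\frac\eps2+\sum_{t\le\bar\tau}\xi_t\Big)\Pr_{\cE'}[\omega].
\]
It remains to show that, under $\cE$, we have $\sum_{t\le\bar\tau}\xi_t\le\eps/2$ with probability at least $1-\delta$.

Generate all $T$ messages against $\cE$ using steps 1--3, and determine $\tau$ afterwards. Condition on $w_1,\dots,w_{t-1}$, and take expectations over $w_t\sim P_t(\cdot\mid x^t)$. By~\eqref{eq:gibbs},
\[
\xi_t=\Delta_t+\ln\E\,e^{-\Delta_t}.
\]
Let $\theta=1/(4b)\ge1$, $u=\theta\Delta_t$ and $v=u-u^2$. By~\eqref{eq:infl}, $|u|\le1/4$. In this range $e^{-u}\le1-v$ and $\ln(1+v)\ge v-v^2\ge u-3u^2$. Using Jensen's inequality,
\[
\E\,e^{\theta\xi_t-3u^2}=\E\big[e^{u-3u^2}\big]\big(\E\,e^{-\Delta_t}\big)^{\theta}\le\E\big[e^{u-3u^2}\big]\,\E\big[e^{-u}\big]\le(1+\E v)(1-\E v)\le1 .
\]
So $\exp\big(\sum_{j\le t}(\theta\xi_j-3\theta^2\Delta_j^2)\big)$ is a nonnegative supermartingale. By Ville's maximal inequality, with probability at least $1-\delta/2$,
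\begin{equation}\label{eq:ville}
\sum_{j\le t}\xi_j\le3\theta\sum_{j\le t}\Delta_j^2+\frac{\ln(2/\delta)}{\theta}\qquad\text{for all }t .
\end{equation}

By~\eqref{eq:noise}, the noise is small with probability at least $1-\delta/2$. Suppose both events hold. If $\bar\tau>1$, the mechanism did not halt in round $\bar\tau-1$, so $x^{\bar\tau-1}$ is not unsafe. In all cases, therefore, $\sum_{j<\bar\tau}\Delta_j^2\le12b^2$. The last round adds at most $b^2$. Since $\ln(2/\delta)\le\Lambda$ and $\Lambda>8$, inequality~\eqref{eq:ville} gives
\[
\sum_{t\le\bar\tau}\xi_t\le\frac{39}4b+4b\Lambda\le6b\Lambda\le\frac\eps2 .\qedhere
\]
\end{proof}

\end{document}
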